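\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\bl}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\n}{\noindent}
\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]

\begin{document}

\title{Extremal maps for potential type Sobolev inequalities\\
{\Large A short proof of continuity, duality and compactness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule \vspace{0.2cm}

\n {\bf Abstract}

We give a short proof of the theorems of Barbosa and Montenegro on sharp
Riemannian Sobolev inequalities with continuous homogeneous potentials. All
three follow from one statement about concentrating sequences, proved with an
explicit cutoff and Hardy's inequality. The sequences need not solve any
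equation, so neither smoothing of the potentials nor pointwise estimates are
required. An appendix extends the theorems from $n\ge5$ to $n=4$.

\vspace{0.3cm}\hrule\vspace{0.2cm}

\n {\small {\bf Content}

\n 1. Introduction, overview and main results\\
2. The central tools\\
3. Continuity of the second best constant\\
4. The duality\\
5. Compactness of extremal maps\\
Appendix: The four-dimensional case\\
References}

\vspace{0.3cm}\hrule

\section{Introduction, overview and main results}

A sharp Sobolev inequality on a compact manifold contains two constants. The
first is Euclidean, and the second carries the geometry. Barbosa and Montenegro
\cite{BM} studied the second constant for vector valued maps, with the usual
powers replaced by continuous homogeneous functions. In dimensions $n\ge5$ they
showed that

\begin{itemize}
\item[$(\alpha.1)$] it depends continuously on these functions and on the metric;
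\item[$(\alpha.2)$] extremal maps exist unless it equals an explicit curvature
threshold;
\item[$(\alpha.3)$] above that threshold, normalized extremal maps form compact
families.
\end{itemize}

\n Our purpose is to reach these conclusions by a shorter and more elementary
route. We first fix the notation and recall what is known.

\medskip

\n {\bf 1.1 The Euclidean inequality}. Write $p=2^*=\frac{2n}{n-2}$, and let
$K=A_0(n)^{-1}$ be the largest constant such that
\begin{equation}\label{euc}
\delta(v):=\|\nabla v\|_2^2-K\|v\|_p^2\ge0
\end{equation}
on $\mathcal D^{1,2}(\R^n)=\{v\in L^p:\nabla v\in L^2\}$. By Aubin \cite{Au1}
and Talenti \cite{Ta}, equality holds exactly for the functions
$a\,w(\lambda(\cdot-y))$ with $a\in\R$, $\lambda>0$, $y\in\R^n$, where
\[
w(z)=a_n(1+|z|^2)^{-(n-2)/2}.
\]
We fix $a_n>0$ by $\|w\|_p=1$, so that $\|\nabla w\|_2^2=K$ and
$Kw^{p-1}=-\Delta w=n(n-2)(1+|z|^2)^{-2}w$. Since $|\nabla|V||\le|\nabla V|$,
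inequality \eqref{euc} also holds for maps $V:\R^n\to\R^k$.

\medskip

\n {\bf 1.2 The Riemannian inequalities}. Let $M$ be a compact $n$-manifold
without boundary, and let $\mathcal M^n$ be the set of its smooth metrics with
the $C^2$-topology. We write $S_g$ for the scalar curvature and put
$c_n=\frac{n-2}{4(n-1)}$. Fix $k\ge1$. A subscript $k$ on a function space
indicates $\R^k$-valued maps.

Let $\mathcal F_k$ and $\mathcal G_k$ be the sets of continuous functions
$F:\R^k\to\R$ and $G:M\times\R^k\to\R$ which are positive for $t\ne0$ and satisfy
\[
F(\lambda t)=\lambda^pF(t),\qquad G(x,\lambda t)=\lambda^2G(x,t)\qquad(\lambda>0).
\]
Both carry the topology of locally uniform convergence. Put
\[
M_F=\max_{\s^{k-1}}F,\qquad \Sigma_F=\{t\in\s^{k-1}:F(t)=M_F\},\qquad
\mathcal A_0(n,F)=M_F^{2/p}A_0(n).
\]
The {\bf sharp potential type Sobolev inequality} is
\begin{equation}\label{sharp}
\Big(\int_MF(U)\,dv_g\Big)^{2/p}\le\mathcal A_0(n,F)\int_M|\nabla_gU|^2\,dv_g
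+\mathcal B\int_MG(x,U)\,dv_g
\end{equation}
for all $U\in H^{1,2}_k(M)$. Its first constant is optimal (see Subsection 2.1).
The {\bf second best constant} $\mathcal B_0(n,F,G,g)$ is the infimum of the
admissible $\mathcal B$. An {\bf extremal map} is a nonzero $U$ giving equality
for $\mathcal B=\mathcal B_0(n,F,G,g)$. The set of extremal maps with
$\int_MF(U)\,dv_g=1$ is denoted by $\mathcal E_k(F,G,g)$.

Three questions arise.

\begin{itemize}
\item[(a)] Is $\mathcal B_0$ finite, and how small can it be?
\item[(b)] Is it a continuous function of the data?
\item[(c)] Do extremal maps exist, and are they compact?
\end{itemize}

\n {\it On (a)}: For $F=|t|^p$ and $G=t^2$ on $\R$, finiteness is a theorem of
Hebey and Vaugon \cite{HV1}. When $n\ge4$, Aubin's test functions \cite{Au2}
give the lower bound $c_nA_0(n)\max S_g$.

\n {\it On (b)}: Dependence on the metric in the scalar case was studied by
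Barbosa and Montenegro in \cite{BM0}.

\n {\it On (c)}: Djadli and Druet \cite{DD} proved existence and compactness in
the scalar case when $n\ge4$ and the lower bound is strict. Hebey and Vaugon
\cite{HV2} allowed a weight in the $L^2$ term, and Hebey \cite{He} treated
$F=\sum|t_i|^p$ with $G$ a quadratic form.

\medskip

\n {\bf 1.3 Main theorems}. For $n\ge5$ the following are Theorems 1.1--1.3 of
\cite{BM}. The case $n=4$ was obtained there for $k=1$ and left open for $k\ge2$.

\begin{teor}\label{T1} {\rm(Continuity).}
For $n\ge4$ and $k\ge1$, the constant $\mathcal B_0(n,F,G,g)$ is finite and
depends continuously on
$(F,G,g)\in\mathcal F_k\times\mathcal G_k\times\mathcal M^n$.
\end{teor}

\begin{teor}\label{T2} {\rm(Duality).}
Let $n\ge4$, $k\ge1$ and
$(F,G,g)\in\mathcal F_k\times\mathcal G_k\times\mathcal M^n$. If no extremal
map exists, then there are $x_0\in M$ and $t_0\in\Sigma_F$ with
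\[
\mathcal B_0(n,F,G,g)\,G(x_0,t_0)=c_n\mathcal A_0(n,F)S_g(x_0).
\]
\end{teor}

\begin{teor}\label{T3} {\rm(Compactness).}
Let $n\ge4$, $k\ge1$ and $(F_\alpha,G_\alpha,g_\alpha)\to(F,G,g)$ in
$\mathcal F_k\times\mathcal G_k\times\mathcal M^n$. Assume that
\[
\mathcal B_0(n,F,G,g)\,G(x,t)>c_n\mathcal A_0(n,F)S_g(x)
\quad\text{on } M\times\Sigma_F .
\]
Then every sequence $U_\alpha\in\mathcal E_k(F_\alpha,G_\alpha,g_\alpha)$ is
relatively compact in $H^{1,2}_k(M)$, hence in $L^{2^*}_k(M)$. If
$(F_\alpha,G_\alpha)$ converges in
$C^1_{loc}(\R^k)\times C^0(M,C^1_{loc}(\R^k))$, the sequence is also relatively
compact in $C^0_k(M)$.
\end{teor}

\n {\bf 1.4 Strategy and organization of the paper}. The obstacle in all three
theorems is a sequence that violates or saturates \eqref{sharp} while
concentrating at a scale $\mu\to0$. Concentration-compactness identifies its
profile but cannot exclude it (cf. \cite[Section 2.1]{NP}). Curvature appears
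only at order $\mu^2$, and at that order the tail of the sequence has to be
controlled.

In \cite{BM}, following the scalar theory, this control comes from elliptic
equations. The potentials are smoothed, minimizers are constructed, and
De Giorgi--Nash--Moser estimates are proved for them. A blow-up analysis with
pointwise decay bounds gives a local inequality of Druet's type (cf. \cite{Dr}).
A second concentration analysis then passes to the whole manifold.

We replace these steps by the following observations.

\begin{itemize}
\item[$\star$] Splitting $U$ into $X=U\cos\phi$ and $Y=U\sin\phi$ costs exactly
$\int|\nabla\phi|^2|U|^2$ in energy. This uses the homogeneity of $G$ and no
regularity.
\item[$\star$] Let $d$ be the distance to the concentration point. Where
$\phi=2\arctan(d/r)$, the cost is $\int|Y|^2/d^2$. For $n\ge5$, Hardy's
inequality bounds this by half the energy of $Y$.
\item[$\star$] The other half controls the tail of $X$, with the weight $d^2$
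that the curvature expansion requires.
\end{itemize}

\n Section 2 carries this out; its core is Lemma \ref{L3}. Sections 3--5 deduce
the theorems. No result on the second best constant is assumed, not even its
finiteness in the scalar case. An Euler--Lagrange equation appears only for the
last assertion of Theorem \ref{T3}. Lemma \ref{L3} is the one statement that
needs a separate proof when $n=4$. That proof is in the appendix, which is not
used for $n\ge5$.

\medskip

\n {\bf 1.5 Further remarks}. Several ingredients are borrowed. The splitting
identity is the IMS localization formula \cite[Theorem 3.2]{CFKS}, and deriving
decay from such an identity and a positive quadratic form is the idea of Agmon's
estimates \cite{Ag}. Subsection 2.2 is a version of Aubin's computation
\cite{Au2}. The proof of Lemma \ref{L1} starts with an argument of Lions
\cite{Li}. Proposition \ref{P4} uses the argument of Lieb presented in
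\cite{BN}, and Section 5 that of Br\'ezis and Kato \cite{BK}.

Closest in spirit is the work of Frank, K\"onig and Kova\v r\'{\i}k \cite{FKK}.
They analyse almost minimizers of the Br\'ezis--Nirenberg problem on Euclidean
domains without the Euler--Lagrange equation, using coercivity of the second
variation. Our appendix follows their scheme, while the proof for $n\ge5$ needs
no information on the second variation. Dimension three is not addressed.

\section{The central tools}

\n {\bf 2.1 Classical facts and conventions}. Besides \eqref{euc} and the
Sobolev and Rellich embeddings, this section uses four facts about scalar
functions.

\begin{itemize}
\item[(F1)] (Aubin \cite{Au1}) The infimum of the $A$ for which
$\|u\|_p^2\le A\|\nabla u\|_2^2+B\|u\|_2^2$ holds on $H^{1,2}(M)$ with some $B$
is $A_0(n)$.
\item[(F2)] (Lions \cite[Theorem I.1]{Li}) Suppose
$0\le v_\alpha\in\mathcal D^{1,2}(\R^n)$, $\|v_\alpha\|_p\to1$ and
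$\delta(v_\alpha)\to0$. Along a subsequence there are $y_\alpha\in\R^n$ and
$\mu_\alpha>0$ with
$\mu_\alpha^{(n-2)/2}v_\alpha(y_\alpha+\mu_\alpha\,\cdot)\to w$ in $L^p$.
\item[(F3)] (Hardy) $\|v/|z|\|_2\le\frac2{n-2}\|\nabla v\|_2$ on
$\mathcal D^{1,2}(\R^n)$.
\item[(F4)] (Br\'ezis--Lieb \cite{BL}) If $u_\alpha$ is bounded in $L^p$ and
$u_\alpha\to u$ a.e., then
$\|u_\alpha\|_p^p=\|u\|_p^p+\|u_\alpha-u\|_p^p+o(1)$.
\end{itemize}

We have $F(U)\le M_F|U|^p$ and $|\nabla|U||\le|\nabla U|$, with equality in both
when $U=ut_0$, $u\ge0$, $t_0\in\Sigma_F$. So (F1) shows that $\mathcal A_0(n,F)$
is the infimum of the possible first constants in \eqref{sharp}.

Replacing $F$ by $F/M_F$ divides $\mathcal A_0$ and $\mathcal B_0$ by
$M_F^{2/p}$ and multiplies normalized extremal maps by $M_F^{1/p}$. As $M_F$ is
continuous in $F$, {\it we assume from now on that $M_F=M_{F_\alpha}=1$}. With
$b=K\mathcal B$, inequality \eqref{sharp} becomes
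\begin{equation}\label{Ib}
K\Big(\int_MF(U)\,dv_g\Big)^{2/p}\le\int_M\big(|\nabla_gU|^2+b\,G(x,U)\big)\,dv_g .
\end{equation}
We set
\[
b_0=K\mathcal B_0(n,F,G,g),\qquad
b_*=\max_{(x,t)\in M\times\Sigma_F}\frac{c_nS_g(x)}{G(x,t)} .
\]

Throughout this section $n\ge4$, $g_\alpha\to g$ in $\mathcal M^n$ and
$H_\alpha\to H$ in $\mathcal G_k$. In the applications $H=bG$. Estimates are
meant for large $\alpha$, and $C$ denotes constants independent of $\alpha$.
Integrals and gradients on $M$ refer to $g_\alpha$ unless $g$ is displayed.
Passing from one metric to the other changes norms by a factor $1+o(1)$. We omit
the index $\alpha$ from auxiliary objects, beginning with
\[
Q(U)=\int_M\big(|\nabla U|^2+H_\alpha(x,U)\big),\qquad D(U)=Q(U)-K\|U\|_p^2 .
\]
Since $H_\alpha\ge|t|^2/C$, we have $\|U\|_p^2\le CQ(U)$. Also, (F1) applied to
$|Z_\alpha|$ and Rellich's theorem give
\begin{equation}\label{aubin}
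K\|Z_\alpha\|_p^2\le\|\nabla Z_\alpha\|_2^2+o(1)
\quad\text{whenever } Z_\alpha\rightharpoonup0\text{ in }H^{1,2}_k(M).
\end{equation}

\medskip

\n {\bf 2.2 An expansion at a concentration point}. Consider points
$x_\alpha\to x_0$ and positive numbers $\mu\to0$, $r\to0$ with
$R:=r/\mu\to\infty$. Let $d=d_{g_\alpha}(x_\alpha,\cdot)$. Let
$\exp_\alpha:\R^n\to M$ be the exponential map of $g_\alpha$ at $x_\alpha$,
written in orthonormal frames that converge as $\alpha\to\infty$. The Christoffel
symbols converge in $C^1$, hence so do the maps $\exp_\alpha$ near $0$. They are
therefore normal charts on a ball of fixed radius. For a map $U$ on $M$ put
\[
\widehat U(z)=\mu^{(n-2)/2}\,U(\exp_\alpha(\mu z)).
\]

Let $\mathcal R(y)$ be the symmetric operator $\xi\mapsto Rm(\xi,y)y$ given by
the curvature of $g$ at $x_0$. Then $\mathcal R(y)y=0$ and
$\operatorname{tr}\mathcal R(y)=Ric(y,y)$. Uniformly for $|y|\le r$,
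\begin{equation}\label{cartan}
(\exp_\alpha^*g_\alpha)(y)=I-\tfrac13\mathcal R(y)+o(1)|y|^2 .
\end{equation}
Convergence in $C^2$ suffices for this, because the curvature tensors converge
uniformly. Indeed, in a parallel frame along $\tau\mapsto\exp_\alpha(\tau y)$,
$0\le\tau\le1$, the matrix $J(\tau)=\tau\,(d\exp_\alpha)_{\tau y}$ solves the
Jacobi equation $J''=-(\mathcal R(y)+o(1)|y|^2)J$ with $J(0)=0$, $J'(0)=I$. Thus
$J(1)=I-\frac16\mathcal R(y)+o(1)|y|^2$, and the metric is $J(1)^TJ(1)$.

With $B_R=\{z\in\R^n:|z|<R\}$, errors will be measured by
\[
e(V)=|V|^2+|z|^2|\nabla V|^2+|z|^2|V|^p,\qquad
E(V)=\int_{B_R}e(V)\,dz,\qquad \Lambda=\int_{B_R}w^2\,dz .
\]
Note that $e(V+V')\le Ce(V)+Ce(V')$ and $e(w)\le Cw^2$. If $n\ge5$, then
$w\in L^2$ and $\Lambda$ has a finite positive limit. If $n=4$, then $\Lambda$
is comparable to $\log R$. In both cases $R^{4-n}=o(\Lambda)$.

\begin{propo}\label{P1}
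Let $X=X_\alpha\in H^{1,2}_k(M)$ vanish on $\{d\ge r\}$ and satisfy
$\|X\|_p\to1$. Extend $\widehat X$ by zero outside $B_R$.
\begin{itemize}
\item[(a)] We have $|D(X)-\delta(\widehat X)|\le C\mu^2E(\widehat X)$.
\item[(b)] If $E(\widehat X-t_0w)=o(\Lambda)$ for some $t_0\in\s^{k-1}$, then
\[
D(X)=\delta(\widehat X)+\mu^2\Lambda\big(H(x_0,t_0)-c_nS_g(x_0)+o(1)\big).
\]
\end{itemize}
\end{propo}

\n {\bf Proof of Proposition \ref{P1}.} Write $V=\widehat X=(v^1,\dots,v^k)$. By
\eqref{cartan}, at $y=\mu z$ the inverse metric is
$I+\frac{\mu^2}3\mathcal R(z)$ and the volume density is
$1-\frac{\mu^2}6Ric(z,z)$, both up to $o(1)\mu^2|z|^2$. Moreover
$H_\alpha(x,t)=H(x_0,t)+o(1)|t|^2$ on $\{d<r\}$. Insert these in $D(X)$ and apply
the mean value theorem to $\tau\mapsto\tau^{2/p}$ near $1$. This gives
\[
D(X)-\delta(V)=\mu^2\int_{B_R}P(V)\,dz+o(1)\mu^2E(V),
\]
where
\[
P(V)=H(x_0,V)+\frac13\sum_i\langle\mathcal R(z)\nabla v^i,\nabla v^i\rangle
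-\frac16Ric(z,z)\Big(|\nabla V|^2-\frac{2K}p|V|^p\Big).
\]
Since $|P(V)|\le Ce(V)$, part (a) follows.

A continuous function $f$, positively homogeneous of degree $m>0$, satisfies
$|f(\xi+\eta)-f(\xi)|\le\varepsilon|\xi|^m+C_\varepsilon|\eta|^m$ for each
$\varepsilon>0$, by uniform continuity on a ball. Hence
\[
|P(V)-P(t_0w)|\le\varepsilon\,e(w)+C_\varepsilon\,e(V-t_0w).
\]
In (b) we may therefore replace $\int P(V)$ by $\int P(t_0w)$, with an error
$o(\Lambda)$. As $w$ is radial, the middle term of $P(t_0w)$ vanishes, and
$Ric(z,z)$ may be replaced by its spherical mean $S_g(x_0)|z|^2/n$. Finally,
differentiation shows that
\begin{align*}
|z|^2\Big(|\nabla w|^2-\frac{2K}pw^p\Big)
&=(n-2)^2\,\frac{|z|^4-|z|^2}{(1+|z|^2)^2}\,w^2\\
&=6nc_nw^2-2c_n\operatorname{div}\Big(\frac{3+(2n-1)|z|^2}{1+|z|^2}\,w^2z\Big).
\end{align*}
The divergence has integral $O(R^{4-n})=o(\Lambda)$ over $B_R$, and (b) follows.
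\bl

\begin{propo}\label{P2}
If \eqref{Ib} holds for all $U$, then $b>0$ and $b\ge b_*$.
\end{propo}

\n {\bf Proof of Proposition \ref{P2}.} Constant maps give $b>0$. Fix $x_0\in M$
and $t_0\in\Sigma_F$. Take $g_\alpha=g$, $H_\alpha=bG$, $x_\alpha=x_0$,
$\mu\to0$ and $r=|\log\mu|^{-1/5}$. Let $w_R=O(R^{2-n})$ be the value of $w$ on
$\partial B_R$, and define $X$, supported in $\{d\le r\}$, by
$\widehat X=t_0(w-w_R)_+$. Then $E(\widehat X-t_0w)=O(R^{4-n})=o(\Lambda)$.

We have $|\nabla\widehat X|\le|\nabla w|$ and
$w^p\ge|\widehat X|^p\ge w^p-pw_Rw^{p-1}$, with $w^{p-1}$ integrable. So
$\|X\|_p\to1$ and $\delta(\widehat X)=O(R^{2-n})$, which is $o(\mu^2\Lambda)$ by
the choice of $r$. Since $F(X)=|X|^p$, inequality \eqref{Ib} says that
$D(X)\ge0$. Proposition \ref{P1}(b) now gives $bG(x_0,t_0)\ge c_nS_g(x_0)$. \bl

\n {\bf 2.3 A curvature obstruction to concentration}. The next result is the
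converse of this test function argument.

\begin{propo}\label{P3}
Let $F_\alpha\to F$ in $\mathcal F_k$. Suppose that $U_\alpha\rightharpoonup0$ in
$H^{1,2}_k(M)$ and
\begin{equation}\label{hyp}
\int_MF_\alpha(U_\alpha)=1,\qquad Q(U_\alpha)\le K .
\end{equation}
Then $H(x_0,t_0)\le c_nS_g(x_0)$ for some $x_0\in M$ and $t_0\in\Sigma_F$.
\end{propo}

The proof occupies three lemmas, in which we assume these hypotheses and pass to
subsequences freely. From $F_\alpha\le|t|^p$, \eqref{aubin} and \eqref{hyp} we get
\begin{equation}\label{norms}
1\le\|U_\alpha\|_p\to1,\qquad\|\nabla U_\alpha\|_2^2\to K .
\end{equation}

\begin{lema}\label{L1}
There are $x_\alpha\to x_0$, $\mu\to0$ and $t_0\in\Sigma_F$ such that
$\widehat U_\alpha\to t_0w$ in $H^{1,2}_k(B_L)$ for every $L>0$.
\end{lema}

\n {\bf Proof of Lemma \ref{L1}.} The measures $|U_\alpha|^pdv_{g_\alpha}$ and
$K^{-1}|\nabla U_\alpha|^2dv_{g_\alpha}$ converge weakly to probability measures
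$\nu$ and $\sigma$. For smooth $\varphi$, \eqref{aubin} applied to
$\varphi U_\alpha$ gives
$(\int|\varphi|^pd\nu)^{2/p}\le\int\varphi^2d\sigma$. By approximation,
$\nu(A)^{2/p}\le\sigma(A)$ for all Borel sets $A$. Adding this for $A$ and its
complement forces $\nu(A)\in\{0,1\}$. So $\nu$ is the unit mass at a point $x_0$,
and then so is $\sigma$.

Take a chart in which $g(x_0)$ is the identity, and a cutoff $\varphi$ supported
in it and equal to $1$ near $x_0$. In this chart (F2) applies to
$v_\alpha=\varphi|U_\alpha|$ and provides centers $x_\alpha$ and scales $\mu$.
As $v_\alpha^p$ concentrates at $x_0$, we have $x_\alpha\to x_0$ and $\mu\to0$.
For $z\in B_L$, the coordinate distance from $x_\alpha$ to $\exp_\alpha(\mu z)$
is $(1+o(1))\mu|z|$. Therefore $|\widehat U_\alpha|\to w$ in $L^p(B_L)$.

We may assume that $\widehat U_\alpha$ converges a.e., and weakly in each
$H^{1,2}_k(B_L)$. The limit has the form $w\theta$ with $|\theta|=1$, and by
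\eqref{norms}
\[
K\ge\int_{\R^n}|\nabla(w\theta)|^2\,dz=K+\int_{\R^n}w^2|\nabla\theta|^2\,dz .
\]
So $\theta$ is a constant $t_0$. The convergence is strong, since for $L'>L$
\[
\limsup_\alpha\int_{B_L}|\nabla(\widehat U_\alpha-t_0w)|^2\,dz
\le K-\int_{B_{L'}}|\nabla w|^2\,dz,
\]
and the right side tends to $0$ as $L'\to\infty$. Lastly, the nonnegative
functions $|U_\alpha|^p-F_\alpha(U_\alpha)$ have integrals tending to $0$. After
rescaling, Fatou's lemma gives $F(t_0)=1$. \bl

\begin{lema}\label{L2}
Let $\rho\to\infty$, and let $\phi:M\to[0,\pi/2]$ be Lipschitz functions
vanishing on $\{d\le\rho\mu\}$. Put $X=U_\alpha\cos\phi$ and
$Y=U_\alpha\sin\phi$. Then $\|X\|_p\to1$ and
\[
D(X)+(1-o(1))\,Q(Y)\le\int_M|\nabla\phi|^2|U_\alpha|^2 .
\]
\end{lema}

\n {\bf Proof of Lemma \ref{L2}.} By Lemma \ref{L1} and \eqref{norms},
$\int_{\{d>\rho\mu\}}|U_\alpha|^p\to0$, so $\|X\|_p\to1$. The product rule and
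the homogeneity of $H_\alpha$ give
\[
Q(X)+Q(Y)=Q(U_\alpha)+\int_M|\nabla\phi|^2|U_\alpha|^2 .
\]
As $Q(U_\alpha)\le K$, it remains to bound $1-\|X\|_p^2$ from above. Using
$\|U_\alpha\|_p\ge1$, then $1-\cos^p\phi\le\frac p2\sin^2\phi$, and then
H\"older's inequality, we find
\begin{align*}
1-\|X\|_p^2\le\big(1-\|X\|_p^p\big)_+&\le\int_M\big(|U_\alpha|^p-|X|^p\big)\\
&\le\frac p2\int_{\{d>\rho\mu\}}|U_\alpha|^{p-2}|Y|^2\le o(1)\|Y\|_p^2 .
\end{align*}
Since $\|Y\|_p^2\le CQ(Y)$, the lemma follows. \bl

\begin{lema}\label{L3}
There are radii $r\to0$ with $r/\mu\to\infty$, and maps $X$ vanishing on
$\{d\ge r\}$, such that
\[
\|X\|_p\to1,\qquad E(\widehat X-t_0w)=o(\Lambda),\qquad D(X)\le o(\mu^2\Lambda).
\]
\end{lema}

\n {\bf Proof of Lemma \ref{L3} for $n\ge5$.} {\it The cutoff.} By Lemma \ref{L1}
we can let $\rho\to\infty$ so slowly that $s:=\rho\mu\to0$ and
\begin{equation}\label{core}
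\int_{B_{2\rho}}e(\widehat U_\alpha-t_0w)\,dz\to0 .
\end{equation}
Since $e(w)$ is integrable, it follows that
$\varepsilon:=\int_{B_{2\rho}\setminus B_\rho}e(\widehat U_\alpha)\,dz\to0$. Put
\[
r=(s+\varepsilon)^{1/4},\qquad
\phi=2\arctan\frac{\min\{2(d-s)_+,\,d,\,r\}}r ,
\]
and define $X$ and $Y$ as in Lemma \ref{L2}. Note that $s+\varepsilon=o(r^2)$.
We have $\phi=0$ for $d\le s$, $\phi=\pi/2$ for $d\ge r$, and
$|\nabla\phi|\le4/r$. Moreover,
\begin{equation}\label{angle}
d\,|\nabla\phi|=\sin\phi=\frac{2rd}{r^2+d^2}\ge\frac dr
\qquad\text{on }\{2s<d<r\}.
\end{equation}

{\it The cost of splitting.} Let $\chi$ equal $1$ for $d\le r$, vanish for
$d\ge\sqrt r$, and be affine in $\log d$ in between. Then
$\|\nabla\chi\|_n^n\le C|\log r|^{1-n}\to0$. On $\{d\le\sqrt r\}$ the metric in
normal coordinates is $I+o(1)$. So (F3), applied to $\chi|Y|$, gives
\[
\|\chi Y/d\|_2\le\Big(\frac2{n-2}+o(1)\Big)
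\big(\|\nabla Y\|_2+\|\nabla\chi\|_n\|Y\|_p\big)
\le\Big(\frac23+o(1)\Big)Q(Y)^{1/2}.
\]
Hence
\begin{equation}\label{hardy}
\int_{\{d<r\}}\frac{|Y|^2}{d^2}\le\frac12Q(Y).
\end{equation}
Treating $\{s<d<2s\}$ and $\{2s<d<r\}$ separately and using \eqref{angle}, we get
\[
\int_M|\nabla\phi|^2|U_\alpha|^2
\le\frac{C\mu^2\varepsilon}{r^2}+\int_{\{d<r\}}\frac{|Y|^2}{d^2}
\le o(\mu^2)+\frac12Q(Y).
\]
Lemma \ref{L2} therefore yields
\begin{equation}\label{gain}
D(X)+\tfrac13Q(Y)\le o(\mu^2).
\end{equation}
In particular $D(X)\le o(\mu^2)$.

{\it The tail.} On $\{2s<d<r\}$ we have $X=Y\cot\phi$. There \eqref{angle} gives
$\cot\phi\le r/d$ and $|\nabla\cot\phi|\le r/d^2$, so that
\[
|X|^2+d^2|\nabla X|^2+d^2|X|^p
\le Cr^2\Big(\frac{|Y|^2}{d^2}+|\nabla Y|^2+|U_\alpha|^{p-2}|Y|^2\Big).
\]
Integrate and rescale. By \eqref{hardy} and H\"older's inequality,
\[
\mu^2\int_{B_R\setminus B_{2\rho}}e(\widehat X)\,dz\le Cr^2Q(Y).
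\]
On $B_{2\rho}\setminus B_\rho$ we have
$e(\widehat X)\le Ce(\widehat U_\alpha)$, because $d|\nabla\phi|\le4$. On
$B_\rho$ we have $\widehat X=\widehat U_\alpha$. Together with \eqref{core} and
the integrability of $e(w)$, these facts give
\begin{equation}\label{tail}
E(\widehat X-t_0w)\le o(1)+Cr^2\mu^{-2}Q(Y).
\end{equation}
Since $\delta(\widehat X)\ge0$, Proposition \ref{P1}(a) and \eqref{tail} imply
$D(X)\ge-C\mu^2-Cr^2Q(Y)$. Inserting this in \eqref{gain} and using $r\to0$, we
find $Q(Y)\le C\mu^2$. Then \eqref{tail} shows that $E(\widehat X-t_0w)\to0$.
\bl

\n {\bf Proof of Proposition \ref{P3}.} Apply Proposition \ref{P1}(b) to the maps
of Lemma \ref{L3}. As $\delta(\widehat X)\ge0$,
\[
\mu^2\Lambda\big(H(x_0,t_0)-c_nS_g(x_0)+o(1)\big)\le D(X)\le o(\mu^2\Lambda).
\]
Divide by $\mu^2\Lambda$ and let $\alpha\to\infty$. \bl

\n {\bf 2.4 A criterion for strong convergence}. We first note that
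\begin{equation}\label{finite}
0<b_0<\infty,\qquad b_0\ge b_* .
\end{equation}
Suppose that $b_0=\infty$. For each integer $\alpha$ there is then a map with
$\int F(U_\alpha)\,dv_g=1$ and
$\int(|\nabla_gU_\alpha|^2+\alpha G(x,U_\alpha))\,dv_g<K$. These maps tend weakly
to $0$. Proposition \ref{P3} with $H_\alpha=bG$ gives $b\le b_*$ for every $b>0$,
which is absurd. So \eqref{Ib} holds for some $b$. By Proposition \ref{P2} the
admissible $b$ are positive, and they form a closed set. Thus $b_0$ is
admissible, and Proposition \ref{P2} gives \eqref{finite}.

\begin{propo}\label{P4}
Let $(F_\alpha,G_\alpha,g_\alpha)\to(F,G,g)$ and $b_\alpha\to b$, where $b\ge b_0$
and $b>b_*$. Suppose that
\[
\int_MF_\alpha(U_\alpha)=1,\qquad
\int_M\big(|\nabla U_\alpha|^2+b_\alpha G_\alpha(x,U_\alpha)\big)\le K .
\]
Then $b=b_0$, and a subsequence of $(U_\alpha)$ converges in $H^{1,2}_k(M)$ to an
element of $\mathcal E_k(F,G,g)$.
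\end{propo}

\n {\bf Proof of Proposition \ref{P4}.} The sequence is bounded in
$H^{1,2}_k(M)$. We may assume that $U_\alpha\to U$ weakly, in $L^2_k$ and a.e.,
and that $\|\nabla(U_\alpha-U)\|_2^2\to\ell$. Since $b>b_*$, Proposition \ref{P3}
with $H_\alpha=b_\alpha G_\alpha$ shows that $U\ne0$. By Fatou's lemma,
$a:=\int F(U)\,dv_g\in(0,1]$.

Apply Fatou's lemma to $|U_\alpha|^p-F_\alpha(U_\alpha)\ge0$, and then (F4) to
$|U_\alpha|$. We obtain
\[
1-a\le\|U_\alpha\|_p^p-\|U\|_p^p+o(1)\le\|U_\alpha-U\|_p^p+o(1).
\]
So $\ell\ge K(1-a)^{2/p}$ by \eqref{aubin}. Using \eqref{Ib} with the constant
$b_0$,
\begin{align*}
K&\ge\ell+\int_M\big(|\nabla_gU|^2+bG(x,U)\big)\,dv_g\\
&\ge K(1-a)^{2/p}+Ka^{2/p}+(b-b_0)\int_MG(x,U)\,dv_g .
\end{align*}
As $2/p<1$ and $a>0$, this forces $a=1$, $b=b_0$ and equality throughout. Hence
$\ell=0$ and $U$ is extremal. \bl

\section{Continuity of the second best constant}

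\n {\bf Proof of Theorem \ref{T1}.} Finiteness is part of \eqref{finite}. Let
$(F_\alpha,G_\alpha,g_\alpha)\to(F,G,g)$ and
$b_0^\alpha=K\mathcal B_0(n,F_\alpha,G_\alpha,g_\alpha)$. Passing to the limit in
the sharp inequalities for each fixed $U$ gives $b_0\le\liminf b_0^\alpha$.

Suppose that $b_0^\alpha>b>b_0$ along a subsequence. Then \eqref{Ib} fails for
$(F_\alpha,G_\alpha,g_\alpha)$ with the constant $b$. Maps that violate it, once
normalized, satisfy the hypotheses of Proposition \ref{P4} with $b_\alpha=b$,
because $b>b_0\ge b_*$. Hence $b=b_0$, a contradiction. \bl

\section{The duality}

\n {\bf Proof of Theorem \ref{T2}.} If $b_0=b_*$, the stated equality holds at a
point where $b_*$ is attained. Otherwise $b_0>b_*$ by \eqref{finite}. Choose
$b_\alpha<b_0$ with $b_\alpha\to b_0$, and normalized maps $U_\alpha$ that violate
\eqref{Ib} with the constant $b_\alpha$. Proposition \ref{P4}, applied with the
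fixed triple $(F,G,g)$, produces an extremal map. \bl

\section{Compactness of extremal maps}

\n {\bf Proof of Theorem \ref{T3}.} The assumption reads $b_0>b_*$. By Theorem
\ref{T1}, $b_\alpha:=K\mathcal B_0(n,F_\alpha,G_\alpha,g_\alpha)\to b_0$. So
Proposition \ref{P4} applies to every subsequence of $(U_\alpha)$, and the first
assertion follows.

Under the additional hypothesis, homogeneity gives
$|\nabla F_\alpha(t)|\le C|t|^{p-1}$ and $|\nabla_tG_\alpha(x,t)|\le C|t|$. The
extremal map $U=U_\alpha$ is then a weak solution of
\[
-\Delta_{g_\alpha}U=f:=\frac Kp\nabla F_\alpha(U)
-\frac{b_\alpha}2\nabla_tG_\alpha(x,U),
\qquad |f|\le C(1+|U|^{p-2})|U| .
\]
Fix $j\ge1$, and let $m=\min\{|U|,L\}$ with $L>0$. We have
\[
\langle\nabla U,\nabla(m^{2j}U)\rangle\ge m^{2j}|\nabla U|^2
\ge(1+j)^{-2}|\nabla(m^jU)|^2 .
\]
Test the system with $m^{2j}U$. For $T\ge1$, the Sobolev and H\"older
inequalities give
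\[
\|m^jU\|_p^2\le C_j\int_M(1+|U|^{p-2})m^{2j}|U|^2
\le C_{j,T}+2C_j\Big(\int_{\{|U|>T\}}|U|^p\Big)^{2/n}\|m^jU\|_p^2 ,
\]
with constants independent of $\alpha$ and $L$. By the first assertion, the
functions $|U_\alpha|^p$ are uniformly integrable. We can therefore fix $T$ so
that the last term is at most $\frac12\|m^jU\|_p^2$ for all $\alpha$.

Letting $L\to\infty$ bounds $U_\alpha$ in $L^{(j+1)p}_k(M)$. Thus $U_\alpha$ and
$\Delta_{g_\alpha}U_\alpha$ are bounded in $L^q_k(M)$ for every finite $q$. The
linear estimate $\|u\|_{W^{2,q}}\le C(\|\Delta_{g_\alpha}u\|_q+\|u\|_q)$
\cite[Chapter 9]{GT} holds uniformly in $\alpha$, as the metrics converge in
$C^2$. For $q>n$, the space $W^{2,q}(M)$ embeds compactly in $C^1(M)$, hence in
$C^0(M)$. \bl

\appendix

\section{Appendix: The four-dimensional case}

When $n=4$, the constant in (F3) equals $1$ and $w\notin L^2$. In place of (F3) we
use the theorem of Bianchi and Egnell \cite{BE}: there is $C=C(n)$ such that, for
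each $v\in\mathcal D^{1,2}(\R^n)$,
\begin{equation}\label{be}
\big\|\nabla\big(v-a\,w(\lambda(\cdot-y))\big)\big\|_2^2\le C\delta(v)
\quad\text{for some }a\in\R,\ \lambda>0,\ y\in\R^n .
\end{equation}

\n {\bf Proof of Lemma \ref{L3} for $n=4$.} Here $p=4$. Put $r=|\log\mu|^{-1/5}$
and $\rho=r^2/\mu$, so that $\rho\to\infty$ and $\Lambda$ is comparable to
$r^{-5}$. Let $\phi$ vanish for $d\le r^2$, equal $\pi/2$ for $d\ge r$, and be
affine in $\log d$ in between. Then $|\nabla\phi|\le1/d$ and
$\|\nabla\phi\|_4\to0$. Define $X$ and $Y$ as in Lemma \ref{L2}. Since
$|U_\alpha|^2=|X|^2+|Y|^2$ and $\int|\nabla\phi|^2|Y|^2\le o(1)Q(Y)$, that lemma
gives
\begin{equation}\label{A1}
D(X)\le N:=\int_M|\nabla\phi|^2|X|^2 .
\end{equation}

Let $V=\widehat X$. Lemma \ref{L1} and $\|V\|_4\to1$ imply that $V\to t_0w$ in
$L^4_k(\R^4)$. Also $\delta(V)\to0$, by \eqref{norms} and
$\|\nabla X\|_2\le\|\nabla U_\alpha\|_2+\|\nabla\phi\|_4\|U_\alpha\|_4$.

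Choose an orthonormal basis of $\R^k$ in which every coordinate $t_0^i$ of $t_0$
is nonzero. By Minkowski's inequality, the components of $V$ satisfy
$\sum_i\delta(v^i)\le\delta(V)$. Applying \eqref{be} to each of them, we write
\[
V=W+Z,\qquad W^i=a_i\,w(\lambda_i(\cdot-y_i)),\qquad
\|\nabla Z\|_2^2\le C\delta(V)\to0 .
\]
Then $W^i\to t_0^iw\ne0$ in $L^4$. The pairs $(\lambda_i,y_i)$ stay in a compact
subset of $(0,\infty)\times\R^4$, since otherwise a subsequence of $W^i$ would
tend weakly to $0$. It follows that $(a_i,\lambda_i,y_i)\to(t_0^i,1,0)$.
Differentiating the explicit formula for $W^i$ in these parameters, we get
\[
|W-t_0w|+(1+|z|)\,|\nabla(W-t_0w)|\le o(1)\,w\quad\text{uniformly on }\R^4 .
\]
Hence $E(W-t_0w)=o(\Lambda)$. The H\"older and Sobolev inequalities give
$E(Z)\le CR^2\|\nabla Z\|_2^2$. Consequently,
\begin{align}
\mu^2E(V-t_0w)&\le o(\mu^2\Lambda)+Cr^2\|\nabla Z\|_2^2,\label{A2}\\
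N&\le C\int_{\{|z|>\rho\}}\frac{w^2}{|z|^2}\,dz
+C\|\nabla\phi\|_4^2\|Z\|_4^2
\le o(\mu^2\Lambda)+o(1)\|\nabla Z\|_2^2,\label{A3}
\end{align}
because the last integral is $O(\rho^{-2})=O(\mu^2r^{-4})$. By Proposition
\ref{P1}(a) and \eqref{A1}--\eqref{A3},
\[
\|\nabla Z\|_2^2\le C\delta(V)\le CN+C\mu^2E(V)
\le C\mu^2\Lambda+o(1)\|\nabla Z\|_2^2 .
\]
So $\|\nabla Z\|_2^2\le C\mu^2\Lambda$. Now \eqref{A2} gives
$E(V-t_0w)=o(\Lambda)$, while \eqref{A1} and \eqref{A3} give
$D(X)\le o(\mu^2\Lambda)$. \bl

\end{document}
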